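\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\title[A Hopf--Rinow theorem]{A Hopf--Rinow theorem\\ for globally hyperbolic spacetimes\\ with a causal Killing vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C50, 53C22, 58E10}
\keywords{Geodesic connectedness, geodesic completeness, global hyperbolicity, causal Killing vector field, Killing horizon, generalized plane wave.}

\begin{document}

\begin{abstract}
We determine which points are joined by a geodesic in a globally hyperbolic spacetime with a complete causal Killing vector field $K$, assuming only that the geodesics orthogonal to $K$ are complete. This is strictly weaker than the existence of a complete Cauchy hypersurface, which earlier results require. If the spacetime is geodesically complete, we prove that it is geodesically connected when $K$ is timelike, when $K$ is parallel, and when the Cauchy hypersurfaces are compact, but not in general. We also prove a multiplicity theorem, and we construct a complete globally hyperbolic generalized plane wave with no complete Cauchy hypersurface.
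\end{abstract}

\maketitle

\section{Introduction}\label{s1}

A geodesically complete Riemannian manifold is geodesically connected. For spacetimes this fails, even under global hyperbolicity (de Sitter space) or in the presence of a timelike Killing vector field (the universal cover of anti--de Sitter space); see \cite{bee,o}. When both properties hold, variational methods become available \cite{gm,gp}. The strongest result obtained in this way is the following.

\begin{theorem}{\bf [Bartolo--Caponio]}\label{old}
Let $(\LL,g)$ be a globally hyperbolic spacetime with a complete causal Killing vector field $K$ and a complete Cauchy hypersurface. Two points are joined by a geodesic if and only if they are joined by an $H^1$ curve $\varphi$ such that $g(\dot\varphi,K)$ is constant.
\end{theorem}

It was proved for timelike $K$ by Candela, Flores and S\'anchez \cite{cfs}, in which case the condition holds for all pairs of points. Bartolo, Candela and Flores proved it for lightlike $K$ \cite[Theorem 1.2]{bcf}, and the general case appeared recently in \cite{bc}.

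In all three papers, completeness is imposed on an auxiliary hypersurface rather than on the geodesics of $\LL$. As we shall see, a geodesically complete spacetime of this class may have no complete Cauchy hypersurface at all. So the direct analogue of the Hopf--Rinow theorem is not covered:

\smallskip
{\em is a geodesically complete, globally hyperbolic spacetime with a causal Killing vector field geodesically connected?}
\smallskip

To answer this we need two notions. Call two points equivalent if they are joined by a piecewise smooth curve each of whose pieces is orthogonal or tangent to $K$. An equivalence class is either open or an immersed lightlike hypersurface with normal $K$ (Section \ref{s2}). In the second case we call it a {\em horizon}. Next, recall that $g(\dot\gamma,K)$ is constant along any geodesic $\gamma$, and consider the following condition at a point $p$:
\begin{itemize}
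\item[$(C_p)$] the geodesics orthogonal to $K$ which meet some neighbourhood $W$ of $p$ are complete. If $K(p)$ is timelike, $W=\{p\}$ is also allowed.
\end{itemize}

\begin{theorem}\label{main}
Let $(\LL,g)$ be a globally hyperbolic spacetime with a complete causal Killing vector field $K$, and let $p\in\LL$ satisfy $(C_p)$. For any $q\in\LL$ the following are equivalent:
\begin{itemize}
\item[(i)] $p$ and $q$ are joined by a geodesic;
\item[(ii)] $p$ and $q$ are joined by a $C^1$ curve $\varphi$ such that $g(\dot\varphi,K)$ vanishes nowhere or vanishes identically;
\item[(iii)] $p$ is chronologically related to some point of the integral curve of $K$ through $q$, or $p$ and $q$ lie on the same horizon.
\end{itemize}
Moreover, if a homotopy class of curves from $p$ to $q$ contains $H^1$ curves with $g(\dot\varphi,K)$ constant, then it contains a geodesic which minimizes the action among them.
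\end{theorem}

A complete Cauchy hypersurface forces $(C_p)$ at every point, so Theorem \ref{main} contains Theorem \ref{old}. In fact, $(C_p)$ holds at every point exactly when the action has the compactness property on which the variational method rests (Proposition \ref{equiv}). The question above can now be settled.

\begin{theorem}\label{complete}
A geodesically complete, globally hyperbolic spacetime with a causal Killing vector field $K$ is geodesically connected in each of the following cases:
\begin{itemize}
\item[(a)] $K$ is timelike or, more generally, there are no horizons;
\item[(b)] $K$ is parallel;
\item[(c)] the Cauchy hypersurfaces are compact.
\end{itemize}
In general it need not be geodesically connected, even if $K$ is lightlike and there is a complete Cauchy hypersurface.
\end{theorem}

Cases (b) and (c) do not follow from Theorem \ref{main} alone: one has to show that completeness also removes the obstruction in (iii). For (c) this amounts to an incompleteness theorem with no curvature hypothesis (Proposition \ref{sing}). Finally, we count geodesics.

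\begin{theorem}\label{mult}
Under the hypotheses of Theorem \ref{main}, assume that there are no horizons and that $\LL$ is not contractible. Then $p$ is joined to every point by a sequence of spacelike geodesics whose actions tend to $+\infty$.
\end{theorem}

For timelike $K$ and a complete Cauchy hypersurface, this is in \cite{cfs}. For light rays from a point to an integral curve of a causal $K$, a related theorem is proved in \cite{cjm} under a pointwise non--integrability condition. The role of Killing horizons in the causality of compact spacetimes is studied in \cite{agh}.

We use the approximation by stationary metrics introduced in \cite{bcf}, and we pass to the limit by means of Glaeser's inequality, as in \cite{bc}. The new part of the proof of Theorem \ref{main} is the compactness argument, in which curves are separated according to the size of $g(\dot\varphi,K)$. If this quantity is far from zero, the curve has the same spatial projection as a causal curve of bounded duration, and global hyperbolicity confines it. If it is small, the curve is confined by $(C_p)$. Theorem \ref{complete}(c) rests on a different argument, a volume estimate along a lightlike ray.

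Section \ref{s2} fixes the notation and Section \ref{s3} contains the estimates. Theorems \ref{main}, \ref{complete} and \ref{mult} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}. The hypotheses are tested on examples in Section \ref{s7}. In Section \ref{s8} we turn to generalized plane waves and answer a question raised at the end of \cite{bcf}.

\section{Notation and preliminary tools}\label{s2}

We use the causality theory of \cite{bee,o}. Manifolds are smooth and connected, $I=[0,1]$, and causal vectors are non--zero. Cauchy hypersurfaces are smooth and spacelike; they exist in any globally hyperbolic spacetime \cite{bs}. Until the end of Section \ref{s6}, $(\LL,g)$ is globally hyperbolic and $K$ is a complete, future--directed causal Killing vector field.

Moving a Cauchy hypersurface $S$ by the flow of $K$ gives (cf. \cite[Section 2]{bcf}, \cite{bc})
\[
\LL=S\times\R,\qquad K=\partial_t,\qquad g=\langle\cdot,\cdot\rangle+2\,\omega\,dt-\beta\,dt^2 .
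\]
Here $\langle\cdot,\cdot\rangle$ is a Riemannian metric on $S$, possibly incomplete, $\omega$ is a one--form on $S$ with dual vector field $\delta$, and $\beta\ge0$ is a function on $S$ with $\beta+|\omega|^2>0$. All the slices $S\times\{t\}$ are Cauchy. We write $\pi:\LL\to S$ for the projection, $p=(x_p,t_p)$, $q=(x_q,t_q)$ and $\Delta_t=t_q-t_p$.

For $\e\in[0,1]$ set $\beta_\e=\beta+\e$ and $g_\e=g-\e\,dt^2$. For $\zeta=(\xi,\tau)\in T\LL$ set
\[
\kappa_\e(\zeta)=g_\e(\zeta,K)=\omega(\xi)-\beta_\e\tau,\qquad Q_\e(\zeta)=|\xi|^2+\beta_\e\tau^2 .
\]
The subscript is omitted when $\e=0$. A direct computation gives, for all $\tau'\in\R$,
\begin{equation}\label{id}
g_\e\big((\xi,\tau'),(\xi,\tau')\big)=Q_\e(\zeta)+2\kappa_\e(\zeta)\,\tau'-\beta_\e(\tau'-\tau)^2 .
\end{equation}

\begin{lemma}\label{lift}
Let $z=(x,t)$ be an $H^1$ curve with $\kappa_\e(\dot z)$ negative and bounded away from $0$. Then $x$ is the projection of a future--directed $g_\e$--causal curve which starts at $z(0)$ and along which $t$ increases by
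\[
\int\frac{Q_\e(\dot z)}{2|\kappa_\e(\dot z)|}\,ds .
\]
If $z$ is piecewise $C^1$, then $x$ is also the projection of a future--directed timelike curve. The time--dual statements hold if $\kappa_\e(\dot z)$ is positive.
\end{lemma}

\begin{proof}
Note that $Q_\e>0$ where $\kappa_\e\ne0$. In \eqref{id} take $\tau'=-Q_\e/(2\kappa_\e)$, respectively $\tau'=-(Q_\e+1)/(2\kappa_\e)$.
\end{proof}

Let $\X$ be the set of compactly supported vector fields $X$ on $S$ which have a smooth $t$--independent lift $\hat X=X+a\,\partial_t$ orthogonal to $K$. These lifts span $K^\perp$. The values of $\X$ at $y$ fill $T_yS$ if $\beta(y)>0$, and fill $\ker\omega_y$ if $\beta(y)=0$. Denote by $e^{sX}$ the flow of $X$, and by $G$ the group generated by the flows of the elements of $\X$.

By Sussmann's theorem \cite{su}, each orbit of $G$ is an immersed submanifold whose tangent spaces are spanned by the fields $P_*X$, with $P\in G$ and $X\in\X$. So an orbit is either open, or a hypersurface on which $\beta=0$ and which is tangent to $\ker\omega$. The projection of a $C^1$ curve orthogonal to $K$ locally solves an equation $\dot x=\sum u_i(s)X_i(x)$ with $X_i\in\X$, so it stays in one orbit. Hence the equivalence classes of Section \ref{s1} are the sets $O\times\R$ with $O$ an orbit, and the horizons correspond to the orbits which are not open. In particular, there are no horizons if $K^\flat\wedge dK^\flat\ne0$ wherever $K$ is lightlike.

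The vector field $\hat Y=(\partial_t-\delta)/(\beta+|\omega|^2)$ is timelike and satisfies $\kappa(\hat Y)=-1$. Let $Y$ be its projection on $S$. The open sets
\[
U^\pm(x)=\pi\big(I^\pm(x,t)\big)
\]
do not depend on $t$, and $y\in U^+(x)$ implies $U^+(y)\subset U^+(x)$.

\begin{lemma}\label{sat}
Each set $U^\pm(x)$ is a union of orbits. It contains the orbit of $x$ if this orbit is open.
\end{lemma}

\begin{proof}
Let $y\in U^+(x)$ and $X\in\X$. For small $\eta>0$, the integral curve of $X+\eta Y$ which arrives at $e^Xy$ at time $1$ starts near $y$, hence in $U^+(x)$. Since $\kappa(\hat X+\eta\hat Y)=-\eta$, Lemma \ref{lift} gives $e^Xy\in U^+(x)$. The second assertion follows because $x\in\overline{U^+(x)}$. The proof for $U^-$ is the same.
\end{proof}

Finally, we recall the variational setting. The action is $f_\e(z)=\frac12\int_0^1g_\e(\dot z,\dot z)\,ds$. Let $\mathcal C_\e(p,q)$ be the set of $H^1$ curves $z=(x,t):I\to\LL$ from $p$ to $q$ such that $\kappa_\e(\dot z)$ is a.e. equal to a constant $C_z$. By \eqref{id},
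\begin{equation}\label{action}
2f_\e(z)=\int_0^1Q_\e(\dot z)\,ds+2C_z\Delta_t\qquad\text{for }z\in\mathcal C_\e(p,q).
\end{equation}
Let $\Omega$ be the manifold of $H^1$ curves in $S$ from $x_p$ to $x_q$. If $\e>0$, each $x\in\Omega$ has a unique lift in $\mathcal C_\e(p,q)$. By \eqref{id}, the action of this lift is
\[
\J_\e(x)=\max\{f_\e(x,t):\ t\in H^1(I),\ t(0)=t_p,\ t(1)=t_q\}.
\]
The functional $\J_\e$ is smooth, and the lifts of its critical points are the $g_\e$--geodesics from $p$ to $q$ \cite{gm}. As a supremum of weakly lower semicontinuous functionals, $\J_\e$ is weakly lower semicontinuous.

Let $\varphi$ be an $H^1$ curve with projection $y\in\Omega$ and with $\kappa(\dot\varphi)\equiv C$; its $t$--component may have any endpoints. Then $f_\e\le f$ and \eqref{id} give
\begin{equation}\label{comp}
\J_\e(y)\le\frac12\int_0^1Q(\dot\varphi)\,ds+C\Delta_t\qquad\text{for all }\e\in(0,1].
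\end{equation}
The right--hand side equals $f(\varphi)$ if $\varphi$ joins $p$ to $q$.

\section{Estimates in auxiliary stationary spacetimes}\label{s3}

For $\e>0$ consider the Riemannian metric $h_\e=\langle\cdot,\cdot\rangle+\omega^2/\beta_\e$ on $S$. It increases as $\e$ decreases. The next lemma is the only place where $(C_p)$ enters the proof of Theorem \ref{main}. Its proof bounds initial covectors by letting the initial point move. This device is familiar in sub--Riemannian geometry \cite{ag}, and it is applied to timelike geodesics in \cite{hl}.

\begin{lemma}\label{balls}
Assume $(C_p)$. For every $R>0$ there is $\e>0$ such that the $h_\e$--ball of centre $x_p$ and radius $R$ is relatively compact.
\end{lemma}

\begin{proof}
The geodesic Hamiltonian of $h_\e$ is
\[
H_\e(\eta)=\frac12\Big(|\eta|^2-\frac{\langle\eta,\omega\rangle^2}{\beta+\e+|\omega|^2}\Big),
\]
and this expression is smooth on $[0,1]\times T^*S$. Inverting $g$, one sees that $H_0$ is the geodesic Hamiltonian of $g$ restricted to the covectors which annihilate $K$. So the trajectories of $H_0$ are the projections of the geodesics orthogonal to $K$.

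Suppose first that $W$ is a neighbourhood of $p$. Then there is a closed coordinate ball $B$ centred at $x_p$ such that all trajectories of $H_0$ starting over $B$ are complete. Fix a smooth function $\Phi\ge0$ with $\Phi(x_p)=0$ and $\Phi>R$ on $\partial B$. Fix also an exhaustion of $S$ by compact sets $D_k$ with $B\subset\operatorname{int}D_k$. Let $d_k$ be the $h_{1/k}$--distance to $S\setminus\operatorname{int}D_k$.

If the lemma fails, then $d_k(x_p)<R$ for all $k$. Thus $\Phi+d_k$ attains its minimum over $B$ at an interior point $y_k$, and $d_k(y_k)<R$. As $D_k$ is compact, $d_k(y_k)$ is the length of a unit speed $h_{1/k}$--geodesic $\sigma_k$ from $y_k$ to $\partial D_k$. This geodesic minimizes $\Phi(\sigma(0))+\operatorname{length}(\sigma)$ among the curves from $B$ to its endpoint. By the first variation formula, its initial covector is $d\Phi(y_k)$.

Along a subsequence, these covectors converge to a covector over $B$, whose $H_0$--trajectory is defined on $[0,R]$. By continuous dependence, the corresponding curves $\sigma_k$ stay in a fixed compact set. This is impossible, since $\sigma_k$ reaches $\partial D_k$.

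If $\beta(x_p)>0$ and $W=\{p\}$, take $y_k=x_p$ instead. The $h_{1/k}$--unit covectors at $x_p$ are then bounded, and we conclude in the same way.
\end{proof}

The following is a variant of the limit curve argument of \cite[Proposition 5.1]{bcf}.

\begin{lemma}\label{cones}
For every $T>0$ there are $\e>0$ and a compact set $D\subset S$ such that every $g_\e$--causal curve which starts at $p$ and stays in $\{|t-t_p|\le T\}$ projects into $D$.
\end{lemma}

\begin{proof}
Since the slices are Cauchy, $(J^+(p)\cup J^-(p))\cap\{|t-t_p|\le T\}$ is compact. Let $D$ be a compact neighbourhood of its projection. If the statement fails, there are $g_{1/k}$--causal curves, say future--directed, which start at $p$ and first reach $\partial D\times\R$ at a time $t\le t_p+T$. Stop them there, continue them along $K$ up to $t=t_p+T$, and parametrize them by $t$. Their projections lie in $D$ and satisfy
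\[
|x'+\delta|^2\le\beta+1/k+|\delta|^2 .
\]
A subsequence converges uniformly. By convexity of this constraint, the limit is a Lipschitz curve with $|x'+\delta|^2\le\beta+|\delta|^2$ a.e. It therefore defines a $g$--causal curve (cf. \cite[Appendix B]{cfs}) from $p$ to $\partial D\times\{t_p+T\}$, contrary to the choice of $D$.
\end{proof}

\begin{proposition}\label{coer}
Assume $(C_p)$, and let $q\in\LL$ and $c>0$. There are $\e_c,M_c>0$ and a compact set $D_c\subset S$ with the following property. If $0\le\e\le\e_c$, $z=(x,t)\in\mathcal C_\e(p,q)$ and $f_\e(z)\le c$, then
\[
x(I)\subset D_c,\qquad\int_0^1Q_\e(\dot z)\,ds\le M_c,\qquad|C_z|\le M_c .
\]
\end{proposition}

\begin{proof}
Write $C=C_z$ and $\mathcal E=\int_0^1Q_\e(\dot z)\,ds$. By \eqref{action},
\begin{equation}\label{E}
\mathcal E\le2c+2|C||\Delta_t| .
\end{equation}
Choose $R$ with $R^2>2c+2|\Delta_t|+1$. By Lemma \ref{balls}, choose $a\in(0,1/2]$ such that the $h_{2a}$--ball of centre $x_p$ and radius $R$ is relatively compact. Let $\e\le a$.

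Suppose that $C^2\le a$. The Cauchy--Schwarz inequality gives
\[
\frac{\omega(\dot x)^2}{\beta+2a}\le\frac{(\beta_\e\dot t+C)^2}{\beta_\e+a}\le\beta_\e\dot t^2+\frac{C^2}{a}.
\]
Hence $\int_0^1h_{2a}(\dot x,\dot x)\,ds\le\mathcal E+1<R^2$, and $x$ stays in that ball.

Suppose that $C^2>a$. By Lemma \ref{lift}, $x$ is the projection of a $g_\e$--causal curve from $p$ along which $t$ varies by
\[
\frac{\mathcal E}{2|C|}\le\frac c{\sqrt a}+|\Delta_t| .
\]
By Lemma \ref{cones}, $x$ stays in a fixed compact set for all small $\e$.

This provides $\e_c$ and $D_c$. Integrating $C=\omega(\dot x)-\beta_\e\dot t$ now gives $|C|\le M\sqrt{\mathcal E}$, with $M$ depending only on $D_c$. Together with \eqref{E}, this bounds $\mathcal E$ and $C$.
\end{proof}

We shall use Glaeser's inequality \cite{gl}: since $\beta$ is smooth and non--negative, $|d\beta|\le M\sqrt\beta$ on any compact set, for a suitable $M$. Its use in the next lemma is due to Bartolo and Caponio \cite{bc}.

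\begin{lemma}\label{ode}
Let $D\subset S$ be compact. There is $M$ such that, for all $\e\in[0,1]$, every $g_\e$--geodesic $\gamma=(x,t)$ with $x$ in $D$ satisfies
\begin{equation}\label{tdd}
|\ddot t|\le M\big(Q_\e(\dot\gamma)+\sqrt{Q_\e(\dot\gamma)}\,|\dot t|\big).
\end{equation}
\end{lemma}

\begin{proof}
The geodesic equations are
\[
D_s\dot x+\ddot t\,\delta+\dot t\,(\iota_{\dot x}d\omega)^\sharp+\tfrac12\dot t^2\nabla\beta=0,\qquad\frac d{ds}\big(\omega(\dot x)-\beta_\e\dot t\big)=0 .
\]
Eliminating $\omega(D_s\dot x)$ we find
\[
(\beta_\e+|\omega|^2)\,\ddot t=(\nabla_{\dot x}\omega)(\dot x)-\dot t\,\big(d\omega(\dot x,\delta)+d\beta(\dot x)\big)-\tfrac12\dot t^2d\beta(\delta).
\]
The coefficient of $\ddot t$ has a positive lower bound on $D$. By Glaeser's inequality, the last term is bounded by a multiple of $\sqrt\beta\,\dot t^2\le\sqrt{Q_\e(\dot\gamma)}\,|\dot t|$.
\end{proof}

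\begin{proposition}\label{limit}
Assume $(C_p)$. Let $\e_k\to0$, and let $\gamma_k:I\to\LL$ be $g_{\e_k}$--geodesics from $p$ to $q$ with $f_{\e_k}(\gamma_k)\le c$. Then a subsequence converges in $C^1$ to a $g$--geodesic from $p$ to $q$.
\end{proposition}

\begin{proof}
Proposition \ref{coer} applies to $\gamma_k=(x_k,t_k)$ for large $k$. At some instant $\dot t_k=\Delta_t$. So \eqref{tdd} and Gronwall's lemma bound $\dot t_k$ uniformly on $I$. Since $g_{\e_k}(\dot\gamma_k,\dot\gamma_k)$ is constant, \eqref{id} gives
\[
|\dot x_k|^2\le Q_{\e_k}(\dot\gamma_k)=2f_{\e_k}(\gamma_k)-2C_{\gamma_k}\dot t_k ,
\]
which is bounded as well. Thus the velocities stay in a compact subset of $T\LL$. The geodesic spray of $g_\e$ is smooth in $\e\in[0,1]$, and the Ascoli--Arzel\`a theorem concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

The implication (i)$\Rightarrow$(ii) is the conservation of $g(\dot\gamma,K)$.

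Assume (ii). If $\kappa(\dot\varphi)$ vanishes nowhere, then $x_q\in U^+(x_p)\cup U^-(x_p)$ by Lemma \ref{lift}. If it vanishes identically, then $x_p$ and $x_q$ lie in the same orbit. Either this orbit defines a horizon, or it is open and $x_q\in U^+(x_p)$ by Lemma \ref{sat}. So (iii) holds.

Assume (iii). There is a piecewise smooth curve $\varphi$ with projection $y\in\Omega$ and with $\kappa(\dot\varphi)$ constant. In the first case of (iii) we reparametrize a timelike curve, along which $\kappa$ cannot vanish. In the second case we concatenate integral curves of fields $\hat X$.

Let $\Omega'$ be the component of $\Omega$ containing $y$. By \eqref{comp}, $\inf_{\Omega'}\J_\e$ is bounded above independently of $\e$. For small $\e>0$, Proposition \ref{coer} shows that minimizing sequences in $\Omega'$ are bounded in $H^1$ and stay in a compact subset of $S$. So they subconverge weakly and uniformly, and $\J_\e$ has a minimizer in $\Omega'$. Its lift $\gamma_\e$ is a $g_\e$--geodesic from $p$ to $q$. By Proposition \ref{limit}, some sequence $\gamma_{\e_k}$ converges in $C^1$ to a $g$--geodesic $\gamma$ from $p$ to $q$. This proves (i).

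For the last assertion, run the same argument starting from a curve of $\mathcal C_0(p,q)$ in the given class. The projection of $\gamma$ lies in $\Omega'$. For every $\varphi\in\mathcal C_0(p,q)$ which projects into $\Omega'$, inequality \eqref{comp} gives $f(\gamma)=\lim f_{\e_k}(\gamma_{\e_k})\le f(\varphi)$. \qed

\smallskip
We now compare $(C_p)$ with the hypotheses used before.

\begin{proposition}\label{equiv}
The following are equivalent:
\begin{itemize}
\item[(1)] all geodesics orthogonal to $K$ are complete;
\item[(2)] for all $p,q$ and $c$, the curves $z\in\mathcal C_0(p,q)$ with $f(z)\le c$ project into a compact subset of $S$.
\end{itemize}
Both hold if $\LL$ has a complete Cauchy hypersurface.
\end{proposition}

\begin{proof}
Proposition \ref{coer} gives (1)$\Rightarrow$(2). Let $\gamma=(x,t):[0,b)\to\LL$, with $b<\infty$, be a geodesic orthogonal to $K$. Then $Q(\dot\gamma)=g(\dot\gamma,\dot\gamma)$ is constant. If $x$ stays in a compact set, \eqref{tdd} bounds $\dot t$, and $\gamma$ extends beyond $b$.

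If $S$ is complete, $x$ stays in a compact set because $|\dot x|^2\le Q(\dot\gamma)$. The same is true under (2). Indeed, the loops which run along $\gamma|_{[0,b']}$ and back, with $b'<b$, belong to $\mathcal C_0(\gamma(0),\gamma(0))$ and have bounded action.
\end{proof}

\begin{remark}\label{stat}
Let $K$ be timelike. Then (2) is the pseudo--coercivity condition of \cite{gp}. The geodesics orthogonal to $K$ project onto the geodesics of the metric $h_0=\langle\cdot,\cdot\rangle+\omega^2/\beta$ of the space of integral curves of $K$. So (1) is equivalent to the completeness of $h_0$, and hence to $(C_p)$ at a single point. In particular, a globally hyperbolic spacetime with a complete timelike Killing field is geodesically connected as soon as $\exp_p$ is defined on $K(p)^\perp$ for one point $p$. When $K(p)$ is lightlike, we do not know whether $W=\{p\}$ suffices in Theorem \ref{main}.
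\end{remark}

\section{Proof of Theorem \ref{complete}}\label{s5}

Killing fields on a geodesically complete manifold are complete \cite[Proposition 9.30]{o}. So Theorem \ref{main} applies at every point, and it suffices to check (iii). The counterexample is given in Section \ref{s7}(a).

\smallskip
{\em Case} (a). All orbits are open, so $S$ is a single orbit. By Lemma \ref{sat}, $U^+(x_p)=S$.

\smallskip
{\em Case} (b). Since $g(K,K)$ is constant, we may assume that $K$ is lightlike. The form $\alpha=g(K,\cdot)$ is closed, and the horizons are the leaves of $\ker\alpha$. For a leaf $F$ and $c\in\R$, the set of vectors $v\in T\LL|_F$ with $\alpha(v)=c$ is connected. Let $v_r$ be a path in this set. On the surface $(s,r)\mapsto\exp(sv_r)$ we have
\[
\partial_s\,\alpha(\partial_r)=\partial_r\,\alpha(\partial_s)=0,
\]
and $\alpha(\partial_r)=0$ at $s=0$. So all the points $\exp(v)$ lie on one leaf, which we denote by $F_c$.

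A geodesic $\sigma$ with $\sigma(0)\in F$ and $\alpha(\dot\sigma)=1$ satisfies $\sigma(c)\in F_c$ for all $c$. It follows that $(F_c)_{c'}=F_{c+c'}$, so the sets $\bigcup_cF_c$ form a partition of $\LL$. They are open, since $\sigma$ is transverse to the foliation, and therefore there is only one of them.

Thus $q\in F_c$ for some $c$, where $F$ is the leaf of $p$. If $c=0$, the two points lie on the same horizon. If $c\ne0$, a geodesic with $\kappa=c$ joins $p$ to $F_c$. Then $x_q\in U^+(x_p)\cup U^-(x_p)$ by Lemmas \ref{lift} and \ref{sat}.

\smallskip
{\em Case} (c) follows from the next proposition, which needs much less than full completeness.

\begin{proposition}\label{sing}
If $S$ is compact and all lightlike geodesics are future complete, then $U^+(x)=S$ for every $x\in S$.
\end{proposition}

\begin{proof}
Suppose that $U=U^+(x)\ne S$ for some $x$.

\smallskip
{\em Step 1: a lightlike ray.} If $y\in\overline U$, the open set $U^-(e^Yy)$ contains $y$ and so meets $U$. Hence $e^Y(\overline U)\subset U$. Thus $A=\bigcap_{k\ge0}e^{kY}(\overline U)$ is a non--empty compact subset of $U$, and $e^Y(A)=A$. Put $A_0=A\times\{0\}$ and $V=\pi(I^+(A_0))$. Then $A\subset V\subset U$. From $A\subset V$ and the invariance under $K$ we also get $\pi(J^+(A_0))=V$.

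The set $J^+(A_0)$ is closed. Hence the arrival time
\[
T(y)=\inf\{t:(y,t)\in J^+(A_0)\}\in[0,+\infty]
\]
is lower semicontinuous, and it is finite exactly on $V$. By Lemma \ref{lift},
\begin{equation}\label{cost}
T(y_1)\le T(y_0)+\int\frac{Q(\dot z)}{2|\kappa(\dot z)|}\,ds
\end{equation}
whenever $z$ is a piecewise smooth curve with $\kappa(\dot z)<0$ whose projection goes from $y_0$ to $y_1$. We call this integral the {\em cost} of $z$.

Let $y_k\in V$ converge to a point of $\partial V$, so that $T(y_k)\to\infty$. The point $(y_k,T(y_k))$ lies in $J^+(A_0)\setminus I^+(A_0)$. It is therefore reached from $A_0$ by a lightlike geodesic which avoids $I^+(A_0)$. Normalize the initial velocities by $\dot t=1$ and pass to a limit. We obtain a future inextendible lightlike geodesic $\gamma=(x,t)$ which starts on $A_0$ and avoids $I^+(A_0)$.

If $\kappa(\dot\gamma)=0$, then $\dot\gamma$ is proportional to $K$. So $\gamma$ runs along the integral curve of $K$ over a point of $A\subset V$, and it enters $I^+(A_0)$. Hence $\kappa(\dot\gamma)\ne0$, and we rescale so that $\kappa(\dot\gamma)=-1$. By hypothesis, $\gamma$ is defined on $[0,\infty)$. Moreover,
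\begin{equation}\label{ray}
T(x(s))=t(s)\qquad\text{for all }s\ge0 .
\end{equation}
Otherwise we could reach $\gamma(s)$ from $(x(s),T(x(s)))$ along $K$ and then follow $\gamma$. This causal curve has a corner, so the later points of $\gamma$ would lie in $I^+(A_0)$.

By \eqref{id}, $Q(\dot\gamma)=2\dot t$. Since $S$ is compact and $|\kappa(\dot\gamma)|=1$, the quantity $Q(\dot\gamma)$ has a positive lower bound. Put $r=\dot t^{-1/2}$. Then, using \eqref{tdd} for the second inequality,
\begin{equation}\label{r}
r\le M_0,\qquad|\dot r|\le M_0,\qquad|\dot x|^2\le2r^{-2},\qquad\beta(x)\le2r^2
\end{equation}
for some constant $M_0$.

\smallskip
{\em Step 2: a volume estimate.} We claim that there is $M_1$ such that, for every small $\theta>0$, there is $c_\theta>0$ with
\begin{equation}\label{volume}
\vol(W_s)\ge c_\theta\,r(s)\quad\text{for all }s\ge1,\qquad W_s=\Big\{y\in S:|T(y)-t(s)|\le\frac{M_1\theta}{r(s)}\Big\}.
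\end{equation}

Let $n=\dim S$. Fix finitely many relatively compact charts such that every point of $S$ has a coordinate ball of a fixed radius in one of them. We may assume that each chart carries fields $X_1,\dots,X_{n-1}\in\X$ which are linearly independent on its closure. Fix $s_0\ge1$, write $r_0=r(s_0)$ and $y_0=x(s_0)$, and work in such a chart around $y_0$. The constants implied by $O(\cdot)$ below do not depend on $s_0$ or $\theta$.

On the interval $|s-s_0|\le\theta r_0$, \eqref{r} gives $r_0/2\le r\le2r_0$ and $x(s)=y_0+O(\theta)$. Let $\chi$ be the piecewise linear function equal to $1$ at $s_0$ and to $0$ at $s_0\pm\theta r_0$. For $v\in\R^n$ with $|v|\le\theta^2r_0$, consider the curve $z_v=(x+\chi v,t)$. By \eqref{r} and Glaeser's inequality,
\[
\omega_{x+\chi v}(\dot x+\dot\chi v)-\omega_x(\dot x)=O(\theta),\qquad\beta(x+\chi v)-\beta(x)=O(\theta^2r_0^2).
\]
Since $\dot t=O(r_0^{-2})$, we get $\kappa(\dot z_v)=-1+O(\theta)$ and $Q(\dot z_v)=O(r_0^{-2})$. So each half of $z_v$ has cost $O(\theta/r_0)$. By \eqref{ray}, $T(x(s_0\pm\theta r_0))=t(s_0)+O(\theta/r_0)$. Applying \eqref{cost} to both halves, we obtain
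\begin{equation}\label{ball}
T(y_0+v)=t(s_0)+O(\theta/r_0)\qquad\text{for }|v|\le\theta^2r_0 .
\end{equation}

Now let $a\in\R^{n-1}$ with $|a|\le\theta^2$, and put $X_a=\sum a_iX_i$ and $\eta=\theta^3r_0$. Let $y=e^{X_a}(y_0+v)$ with $|v|\le\theta^2r_0/2$. Consider, for unit time, the integral curve of $X_a+\eta Y$ which ends at $y$ and the integral curve of $-X_a+\eta Y$ which starts at $y$. Their other endpoints are $y_0+v+O(\eta)$, so \eqref{ball} applies to them. Their lifts have $\kappa=-\eta$ and $Q=O(\theta^4+\eta^2)$, hence cost $O(\theta/r_0)$. By \eqref{cost}, $T(y)=t(s_0)+O(\theta/r_0)$. So $y\in W_{s_0}$ for a suitable $M_1$.

Finally, let $\nu$ be a Euclidean unit vector orthogonal to all the $X_i(y_0)$. The map $(a,\sigma)\mapsto e^{X_a}(y_0+\sigma\nu)$ is injective, with Jacobian bounded away from zero, on a neighbourhood of the origin of uniform size. Hence $\vol(W_{s_0})$ is at least a constant times $\theta^{2n}r_0$. This proves \eqref{volume}.

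\smallskip
{\em Step 3: conclusion.} Fix $\theta$ as in Step 2, with $M_0M_1\theta\le1/3$, and put $\Lambda=1/r$. Then $|\dot\Lambda|\le M_0\dot t$ and $ds/r=dt/\Lambda$. For $y\in S$ let $E_y=\{s\ge1:y\in W_s\}$. If $s,s'\in E_y$, then
\[
|\Lambda(s)-\Lambda(s')|\le M_0|t(s)-t(s')|\le\tfrac13\big(\Lambda(s)+\Lambda(s')\big),
\]
so $\Lambda(s')/2\le\Lambda(s)\le2\Lambda(s')$. Fixing $s'$, we see that $t(E_y)$ lies in an interval of length $4M_1\theta\Lambda(s')$. Therefore $\int_{E_y}ds/r\le8M_1\theta$. By \eqref{volume} and Tonelli's theorem,
\[
\int_1^\infty c_\theta\,ds\le\int_1^\infty\frac{\vol(W_s)}{r(s)}\,ds=\int_S\Big(\int_{E_y}\frac{ds}{r}\Big)\,d\!\vol(y)\le8M_1\theta\vol(S).
\]
The left--hand side is infinite, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{mult}}\label{s6}

Since there are no horizons, $S$ is a single orbit. As in \cite{cjm}, we need families of curves on which the approximating functionals are uniformly bounded. Here we obtain them from the orbit theorem, with no condition on brackets. The space $\Omega$ is homotopy equivalent to the space of continuous paths from $x_p$ to $x_q$, so homotopies may be constructed in the latter.

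\begin{lemma}\label{family}
Every continuous map from a compact space to $\Omega$ is homotopic to a map on whose image the functionals $\J_\e$, $\e\in(0,1]$, have a common upper bound.
\end{lemma}

\begin{proof}
Let $D\subset S$ be a compact set containing all the curves of the family. By Sussmann's theorem, finitely many fields $Z_i=(P_i)_*X_i$, $i=1,\dots,k$, with $P_i\in G$ and $X_i\in\X$, span $TS$ near $D$. Consider
\[
E(y,a)=e^{a_kZ_k}\circ\dots\circ e^{a_1Z_1}(y).
\]
Restrict $a$ to the orthogonal complement of the kernel of $a\mapsto\sum a_iZ_i(y)$ and apply the inverse function theorem. This gives a smooth map $a(y,y')$, defined for $y\in D$ and $y'$ near $y$, such that $a(y,y)=0$ and $E(y,a(y,y'))=y'$.

We have $e^{a_iZ_i}=P_i\circ e^{a_iX_i}\circ P_i^{-1}$, and each $P_i$ is a fixed product of flows. So this formula defines a path $\lambda(y,y')$ from $y$ to $y'$, made of a fixed number of integral curves of multiples of fixed elements of $\X$. It depends continuously on $(y,y')$ in $H^1$. It has a lift with $\kappa=0$ and with $Q$ uniformly bounded.

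Let $[y,y']$ be the short geodesic of $S$ from $y$ to $y'$, with points $y_\rho$, $\rho\in I$. The paths $\lambda(y,y_\rho)*[y_\rho,y']$ deform $\lambda(y,y')$ into $\lambda(y,y)*[y,y']$. The loop $\lambda(y,y)$ is a product of $k$ paths, each followed by its reverse, so it contracts continuously in $y$. Thus $\lambda(y,y')$ is homotopic to $[y,y']$ with fixed ends, continuously in $(y,y')$.

Now subdivide $I$ finely, and deform the family into a family of broken geodesics with vertices in $D$. Replace each piece $[y,y']$ by $\lambda(y,y')$, and apply \eqref{comp} with $C=0$.
\end{proof}

Suppose, to reach a contradiction, that all geodesics from $p$ to $q$ have action less than some $c_0>0$. Consider the fixed set
\[
B=\Big\{x\in\Omega:\ x(I)\subset D_{c_0},\ \int_0^1|\dot x|^2ds\le M_{c_0}\Big\}
\]
given by Proposition \ref{coer}. We claim that every compact family in $\Omega$ can be deformed into $B$.

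By Lemma \ref{family}, we may assume that the family lies in $\{\J_\e\le c\}$ for some $c>c_0$ and all $\e$. By Proposition \ref{limit}, $\J_\e$ has no critical value in $[c_0,c]$ when $\e$ is small. Also, for small $\e$, the curves in $\{\J_\e\le c+1\}$ have bounded energy and lie in a compact subset of $S$. This property is known to imply that $\{\J_\e\le c\}$ is complete and that $\J_\e$ satisfies the Palais--Smale condition on it (see \cite{gm,gp} and \cite[Remark 5.2]{bcf}). So the negative gradient flow carries the family into $\{\J_\e\le c_0\}$, which is contained in $B$ if $\e\le\e_{c_0}$. This proves the claim.

The set $B$ deforms, in $\Omega$, into a compact subset of a finite dimensional manifold of broken geodesics. By the claim, $H_*(\Omega;\mathbb F)$ therefore has finite total dimension for every field $\mathbb F$. In particular $\pi_1(S)$ is finite.

Each component of $\Omega$ has the homotopy type of the loop space of the universal cover $\tilde S$. By a theorem of Serre \cite[Chapter IV, Proposition 11]{se}, if a simply connected manifold has non--zero reduced homology over $\mathbb F$, then its loop space has non--zero homology over $\mathbb F$ in infinitely many degrees. Thus $\tilde S$ is acyclic over every field, and so it is contractible. A non--trivial finite group cannot act freely on a contractible manifold. Hence $S=\tilde S$ and $\LL$ is contractible, a contradiction. \qed

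\section{Accuracy of the hypotheses}\label{s7}

Anti--de Sitter space shows that global hyperbolicity cannot be omitted. We discuss the remaining points.

\medskip
\noindent(a) {\em Geodesic completeness does not imply geodesic connectedness.}

\smallskip
\noindent On $S=\R^2\setminus\{0\}$, with coordinates $(y,u)$, let $\lambda=\big(1+(y^2+u^2)^{-1}\big)^{1/2}$. Its Euclidean gradient satisfies $|\nabla\lambda|\le\lambda^2$. Consider
\[
g=\lambda^2(dy^2+du^2)+2\lambda\,du\,dt .
\]
Here $K$ is lightlike, the slices are complete and $|\omega|=1$. Causal curves have $|dx/dt|\le2$, so the slices are Cauchy.

Along a geodesic put $w=\lambda\dot y$. The quantities $C=\lambda\dot u$ and $E=w^2+C^2+2C\dot t$ are constant, and the equation for $y$ reads
\[
\frac d{ds}(\lambda w)=\frac{\lambda_y}{2\lambda}(w^2+C^2+E).
\]
Hence $N=\lambda(1+w^2)$ satisfies
\[
\dot N=\frac{\lambda_y}\lambda\,w\,(C^2+E+1)+\frac{\lambda_u}\lambda\,C\,(1-w^2),
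\]
so $|\dot N|$ is at most a constant times $N$. As $\lambda\ge1$, both $\lambda$ and $w$ are bounded on bounded intervals. If $C\ne0$, so is $\dot t$, and the geodesic is complete. If $C=0$, it is complete by Proposition \ref{equiv}.

Now take $p$ and $q$ over the points $(y,u)=(\pm1,0)$. Since $\lambda\dot u$ is constant, a geodesic joining them would have $u\equiv0$. Its projection would pass through the origin, which is impossible.

\medskip
\noindent(b) {\em Counterexample if $K$ is not causal.}

\smallskip
\noindent Multiply the previous spacetime by $(\R,dz^2)$, and take $K'=\partial_t+\partial_z$. The product is geodesically complete, and $K'$ is a complete spacelike Killing field transverse to a complete Cauchy hypersurface. Let $\varphi$ be any $C^1$ curve from $p$ to $q$. For large $b$, the curve $s\mapsto(\varphi(s),bs)$ satisfies (ii) for $K'$. Its endpoints are not joined by a geodesic, because $p$ and $q$ are not.

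\medskip
\noindent(c) {\em Counterexample without $(C_p)$.}

\smallskip
\noindent For $x\in\R^2\setminus\{0\}$ and $u,t\in\R$, let $g=|dx|^2+|x|^{-2}du^2-2\,du\,dt$. The field $K=\partial_t$ is complete, lightlike and parallel. Causal curves parametrized by $t$ satisfy $|x'|\le|x|$ and $0\le u'\le2|x|^2$, so the slices are Cauchy. The points $(\pm x_0,0,0)$ are joined by a curve in $\{u=0\}$, which is orthogonal to $K$. A geodesic joining them would have $u\equiv0$, and $x$ would be a segment through the origin. So (ii) holds and (i) fails.

\medskip
\noindent(d) {\em Theorem \ref{mult} fails in the presence of horizons.}

\smallskip
\noindent On $S^1\times\R$ let $g=dx^2+2\cos x\,dx\,dt-\sin^2x\,dt^2$. A geodesic with $\kappa=C$ has $\dot x=C$ at $x=0$ and $\dot x=-C$ at $x=\pi$. If $C\ne0$ and it starts on $\{x=0\}$, it can never return there. So two points of this horizon are joined by exactly one geodesic, namely its generator.

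\medskip
\noindent(e) {\em A geodesically complete, globally hyperbolic stationary spacetime with no complete Cauchy hypersurface.}

\smallskip
\noindent For $n\ge1$ let $\rho_n=2^{-n-2}$ and $A_n=\{n+\rho_n\le|x|\le n+1-\rho_n\}\subset\R^2$. Let $\sigma_n\subset A_n$ be the circle whose diameter is the intersection of $A_n$ with the positive horizontal axis.

Choose a one--form $\vartheta$ on $\R^2$ with $|\vartheta|<1$, such that $|\vartheta|\le1-\rho_n^2$ on $A_n$ and $\vartheta$ equals $1-\rho_n^2$ on the positive unit tangent of $\sigma_n$. Choose a smooth function $b>0$ such that, on $A_n$, $b=1$ for even $n$ and $b=\rho_n^2$ for odd $n$. On $\R^2\times\R$ set
\[
g=|dx|^2-(b\,dt-\vartheta)^2 .
\]
Causal curves satisfy $|dx/dt|\le b/(1-|\vartheta|)$, which is at most $1$ on the odd annuli. So the slices are Cauchy. Geodesics satisfy $|\dot x|^2=g(\dot\gamma,\dot\gamma)+C^2/b^2$ with $C=g(\dot\gamma,\partial_t)$, and this is bounded on the even annuli. So they cannot leave every compact set in finite time, and they are complete.

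Any Cauchy hypersurface is a graph $t=\phi(x)$ over $\R^2$, with induced metric $|dx|^2-(\vartheta-b\,d\phi)^2$. Parametrize $\sigma_n$ by Euclidean arc length and put $m=(\vartheta-b\,d\phi)(\dot\sigma_n)\in(-1,1)$. Since $b$ is constant on $\sigma_n$, the mean of $m$ is $1-\rho_n^2$. By Jensen's inequality, the induced length of $\sigma_n$ is
\[
\int\sqrt{1-m^2}\le\int\sqrt{2(1-m)}\le\pi\sqrt2\,\rho_n .
\]
Consecutive circles are joined by segments of length at most $\rho_n+\rho_{n+1}$. Hence the graph contains a divergent curve of finite length.

Thus Theorem \ref{main} goes beyond Theorem \ref{old} already for timelike $K$. By Remark \ref{stat}, the example also shows that pseudo--coercivity does not imply the existence of a complete Cauchy hypersurface.

\section{An application to generalized plane waves}\label{s8}

A {\em generalized plane wave} is a spacetime $\mathcal M\times\R^2$ with metric
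\[
g=g_{\mathcal M}+2\,du\,dv+\mathcal H(x,u)\,du^2,
\]
where $(\mathcal M,g_{\mathcal M})$ is Riemannian and $\mathcal H\not\equiv0$. It is proved in \cite{bcf} that such a wave is geodesically connected if it is globally hyperbolic with a complete Cauchy hypersurface. The final remark of that paper asks whether global hyperbolicity and completeness of $\mathcal M$ guarantee such a hypersurface, so that the hypothesis could be placed on $\mathcal M$. The answer is negative, but the desired conclusion holds.

\begin{theorem}\label{gpw}
Every globally hyperbolic generalized plane wave with $\mathcal M$ complete is geodesically connected. However, there is a geodesically complete, globally hyperbolic generalized plane wave with $\mathcal M=\R$ which has no complete Cauchy hypersurface.
\end{theorem}

\begin{proof}
Take $K=\partial_v$. Along a geodesic orthogonal to $K$, the coordinate $u$ is constant, $x$ is a geodesic of $\mathcal M$ and $v$ is affine. So $(C_p)$ holds at every point. Any curve along which $u$ is affine satisfies (ii), and Theorem \ref{main} gives the first assertion.

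For the example, let $\epsilon_n=2^{-n^3}$, $u_n=(-1)^n\epsilon_n$ and $R_n=[n,n+1]\times\{|u-u_n|\le\epsilon_n/2\}$, for $n\ge1$. Let $\psi$ be a smooth function supported in $(-\frac12,\frac12)$, with $\psi(0)=1$, which is monotone on each side of $0$. Let $\chi_n:\R\to[0,1]$ be smooth, supported in $(n,n+1)$, and equal to $1$ on a set of measure at least $1-2^{-n}$. Define
\[
a(y,u)=2^{-n\,\chi_n(y)\,\psi((u-u_n)/\epsilon_n)}\ \text{ on }R_n,\qquad a=1\ \text{ elsewhere},
\]
and consider $g=a^2dy^2+2\,du\,dv$ on $\R^3$.

{\em It is a generalized plane wave.} Put $x=\int_0^ya(y',u)\,dy'$. Then $(x,u)$ are global coordinates on $\R^2$, and $a\,dy=dx-b\,du$ for some function $b(x,u)$. Let $B=\int_0^xb\,dx'$ and $\tilde v=v-B$. Then
\[
g=dx^2+2\,du\,d\tilde v+(b^2+2B_u)\,du^2 .
\]
The last coefficient is not identically zero, since we show below that $g$ has no complete Cauchy hypersurface.

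{\em It is globally hyperbolic.} Along a future--directed causal curve, $u$ and $-v$ are non--decreasing, and $a|\dot y|\le\dot u-\dot v$. Suppose that the temporal function $u-v$ is bounded above on the curve. Then $u$ and $v$ converge, and $\int a|dy|<\infty$. Eventually $u\ge0$ or $u\le0$, so the curve eventually meets only rectangles $R_n$ of one parity. It cannot cross infinitely many of the other strips $n\le y\le n+1$, where $a=1$ along it. So $y$ is bounded, hence convergent, and the curve is extendible. The same holds towards the past, so the levels of $u-v$ are Cauchy.

{\em It is geodesically complete.} Along a geodesic, $\dot u$ is constant and $\ddot v=aa_u\dot y^2$, so it suffices to control $y$ and $\dot y$. If $\dot u=0$, then $a\dot y$ is constant and $a(\cdot,u)$ has a positive lower bound. If $\dot u\ne0$, use $u$ as parameter. Then $w=a\,dy/du$ satisfies $dw/du=-(a_u/a)\,w$. So crossing the $u$--range of $R_n$ multiplies $|w|$ by at most $4^n$.

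Only finitely many of these ranges meet a neighbourhood of any $u\ne0$, so we need only consider $u\to0$. As long as $|u|\ge\epsilon_n/2$, we have $|dy/du|\le M\,2^{n^2+2n}$, with $M$ depending on the initial data. Since $\sum_n\epsilon_{n-1}2^{n^2+2n}<\infty$, the coordinate $y$ stays bounded as $u\to0$. Then $a_u/a$ and $1/a$ are bounded along the geodesic, and it extends.

{\em No Cauchy hypersurface is complete.} A Cauchy hypersurface is a graph $v=\phi(y,u)$ over $\R^2$, on which $a^2dy^2+2\,du\,d\phi$ is positive definite. In particular $\phi_u>0$. Apply positivity along the segments from $(n,1)$ to $(0,2)$ and from $(0,-2)$ to $(n,-1)$. Since $a\le1$, we get
\[
\phi(n,1)-\phi(n,-1)\le n^2+c,\qquad c=\phi(0,2)-\phi(0,-2).
\]
By the Cauchy--Schwarz inequality, the segment from $(n,u_{n-1})$ to $(n,u_n)$ has induced length
\[
\int\sqrt{2\phi_u}\,|du|\le2\sqrt{\epsilon_{n-1}(n^2+c)} .
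\]
The segment from $(n,u_n)$ to $(n+1,u_n)$ has induced length $\int_n^{n+1}a(y,u_n)\,dy\le2^{1-n}$. Together, these segments form a divergent curve of finite length.
\end{proof}

Taking the product with a Euclidean space gives such examples in every dimension greater than three.

\end{document}
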